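\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Ft}{\widetilde F}
\begin{document}

\begin{center}
{\Large\bf {\em CP} Violation from Heavy Majorana Neutrinos}\\[0.3cm]
{\Large\bf in Higgs Decays: the Leading Two-Loop Couplings}\\[0.3cm]
{\Large\bf to {\em W}-Boson, {\em Z}-Boson and Photon Pairs}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip
\centerline{\bf ABSTRACT}
\medskip

We calculate the $CP$-odd couplings of the Higgs boson to $W^+W^-$, $ZZ$,
$Z\gamma$ and $\gamma\gamma$ in the see-saw model, at leading power in the
heavy-neutrino mass $M$. For negligible light-lepton masses, the one-loop
graphs studied so far fall as $1/M^4$ for $W^+W^-$, at least as fast as
$1/M^6$ for $ZZ$, and are absent for photons. We show that terms of order
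$1/M^2$ arise at two loops, and obtain them in closed form for any number $n$
of heavy neutrinos with arbitrary mass ratios and Yukawa couplings. They
depend on two $CP$-odd invariants, one of which also fixes the pseudoscalar
coupling of the top quark. If the light neutrinos are massless, both
invariants obey an optimal bound proportional to $\cot(\pi/n)/n$.

\newpage

Heavy Majorana neutrinos account for the lightness of the known neutrinos
through the see-saw mechanism~\cite{seesaw}, and the phases of their Yukawa
couplings may be responsible for the baryon asymmetry~\cite{lepto}. The same
phases enter the couplings of the Higgs boson, $H^0$. Ilakovac, Kniehl and
Pilaftsis~\cite{IKP} showed that they generate one-loop helicity asymmetries
in $H^0\to t\bar t$, $W^+W^-$ and $ZZ$, which they estimated at about $10\%$.
These asymmetries come from absorptive parts, and the estimates assume that
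$H^0$ can decay into two heavy neutrinos.

For the observed Higgs boson and neutrino masses $M\gg v=246$~GeV, that
channel is closed. $CP$ violation then resides in the dispersive couplings
\begin{align}
{\cal L}_{\rm odd}={}&-\frac{m_t}{v}\,\kappa_t H^0\,\bar t\,i\gamma_5t
-\frac{H^0}{16\pi^2v}\Big[\frac{g^2}{2}c_{WW}W^+\widetilde W^-
+\frac{g_Z^2}{4}c_{ZZ}Z\widetilde Z \nonumber\\
&+e\,g_Z\,c_{Z\gamma}A\widetilde Z+e^2c_{\gamma\gamma}A\widetilde A\Big].
\label{def}
\end{align}
Here $g_Z=g/\cos\theta_W$, and
$X\widetilde Y=\frac12\epsilon^{\mu\nu\rho\sigma}X_{\mu\nu}Y_{\rho\sigma}$
with $\epsilon^{0123}=1$. These couplings give opposite phases to the $(++)$
and $(--)$ helicity amplitudes, and so rotate the azimuthal correlation of the
decay planes.

The one-loop $H^0VV$ form factors are known, including their dispersive
parts~\cite{KP,NRSV}. The complete one-loop matching of the model onto
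dimension-six operators~\cite{ZZ} contains $\kappa_t$, but gives zero for every
$CP$-odd Higgs--gauge operator. Surveys of the possible origin of these
operators have concentrated on vector-like fermions~\cite{survey}. To our
knowledge, the $1/M^2$ terms of the four couplings $c_{VV'}$ have not been
calculated in the see-saw model. In this letter we derive them, compare them
with the one-loop terms, and determine how large they can be.

We add $n$ right-handed neutrinos to the Standard Model,
\begin{equation}
-{\cal L}_Y=\bar L_l\,Y_{li}\,\phi\,N_{Ri}
+\tfrac12M_i\,\overline{N^C_{Ri}}N_{Ri}+H.c.,\qquad K=Y^\dagger Y,
\end{equation}
where $M_i>0$ and $\phi=i\tau^2\Phi^*$ is the conjugate Higgs doublet. The
doublets $L_l$ and $\phi$ have the same covariant derivative,
$D_\mu=\partial_\mu-i{\cal A}_\mu$, with
${\cal A}=\frac12(gW^a\tau^a-g'B)$. We denote the field strength of ${\cal A}$
by $F$ and put $\rho=\phi^\dagger\phi$. Our main result is the two-loop
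Lagrangian
\begin{equation}
{\cal L}^{(2)}=-\frac{1}{4(16\pi^2)^2}
\Big[I_S\;\phi^\dagger\phi\,\tr F\Ft+I_V\;\phi^\dagger F\Ft\phi\Big],
\label{main}
\end{equation}
where
\begin{align}
I_{S,V}&=\sum_{i,j}\frac{\im (K_{ij}^2)}{M_iM_j}\,
f_{S,V}\big(M_i^2/M_j^2\big),\label{I}\\
f_S(r)&=\frac{r^2-1-2r\ln r}{(r-1)^2},\label{fS}\\
f_V(r)&=\frac43\Big\{\Big(r+\frac1r-\frac12\Big)\ln r+r-\frac1r
-(r-1)\Big[\frac{\Lambda(r)}{r^2}+r\Lambda(1/r)\Big]\Big\},\label{fV}
\end{align}
and $\Lambda(r)=\pi^2/6-{\rm Li}_2(1-r)$. Both functions are odd under
$r\to1/r$ and tend to $1$ as $r\to\infty$ (see Table~1). In the Warsaw
basis~\cite{Warsaw}, Eq.~\eqref{main} reads
\begin{equation}
\frac{C_{H\widetilde W}}{g^2}=\frac{C_{H\widetilde B}}{g'^2}
=-\frac{I_V+2I_S}{16\,(16\pi^2)^2},\qquad
\frac{C_{H\widetilde WB}}{gg'}=-\frac{I_V}{8\,(16\pi^2)^2}.
\label{warsaw}
\end{equation}

To derive it, we first isolate the graphs that can violate $CP$. Consider the
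amplitude with two external scalars and two external gauge bosons in the
unbroken phase. Through two loops, a graph has at most four Yukawa vertices.
With one heavy line, its flavour factor is $K_{ii}$ or
$(Y^\dagger Y_eY_e^\dagger Y)_{ii}$, where $Y_e$ is the charged-lepton Yukawa
matrix, multiplied by real couplings. With two heavy lines, the factor is
$K_{ii}K_{jj}$, $|K_{ij}|^2$ or $K_{ij}^2$. Only the last can be complex, and
it requires both heavy lines to violate lepton number.

In the Warsaw basis, the loops of the effective theory add no $CP$-odd term to
this amplitude at this order. The current, dipole and Weinberg operators enter
through real flavour traces, and the operators $\bar\psi\psi\phi^3$ have too
many scalar legs. The $K_{ij}^2$ graphs therefore give the complete two-loop
coefficients.

We work in Euclidean space, with $\bar\sigma_\mu=(i\vec\sigma,1)$,
$\sigma_\mu=(-i\vec\sigma,1)$ and $\epsilon_{1234}=1$. Then
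$\frac12\tr(\sigma_\mu\bar\sigma_\nu\sigma_\rho\bar\sigma_\lambda)$ contains
$+\epsilon_{\mu\nu\rho\lambda}$. One returns to Minkowski space by
${\cal L}=-{\cal L}_E$, $(a\cdot b)_E=-a^\mu b_\mu$ and $(F\Ft)_E=iF\Ft$. Let
$\sigma_\mu s_\mu(x,y)$ be the propagator of $L$ in the background ${\cal A}$.
Let $\Delta_i$ and $\Delta$ be the free scalar propagators of mass $M_i$ and
zero; in momentum space $\Delta_i=1/(P+M_i^2)$, with $P=p^2$.

Integrating out $N_i$ adds $-{\cal W}-\overline{\cal W}$ to the action, where
\[
{\cal W}=\tfrac12\sum_iY^*_{li}Y^*_{l'i}M_i\int\Delta_i(x_1-x_2)\,
(\phi^\dagger L_l)(x_1)\,(\phi^\dagger L_{l'})(x_2).
\]
The graphs of interest are $-\langle{\cal W}\overline{\cal W}\rangle$. The two
pairings of the lepton lines and the spin trace $2s_\mu s_\mu$ cancel the
factor $1/4$. The $CP$-odd part of the effective action is thus
\begin{align}
\Gamma&=-i\int d^4x_1\cdots d^4x_4\;{\cal K}(x_1-x_2,x_3-x_4)\,
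T_\mu(x_1,x_3)\,T_\mu(x_2,x_4),\label{master}\\
T_\mu(x,y)&=\phi^\dagger(x)s_\mu(x,y)\phi(y),\qquad
{\cal K}(\alpha,\beta)=\sum_{i,j}\im(K_{ij}^2)M_iM_j
\Delta_i(\alpha)\Delta_j(\beta).\nonumber
\end{align}
With four external scalars this is the one-loop action. Contracting one pair
$\phi\phi^\dagger$ gives the two-loop action.

Since $\im(K_{ij}^2)$ is antisymmetric, any term symmetric in $i,j$ drops out.
In particular, ${\cal K}$ has zero integral. It is also even in each argument
and decays exponentially over distances $1/M$. Every light line joins the pair
$x_1,x_2$ to the pair $x_3,x_4$, so the region where the two pairs are far
apart contributes only at order $1/M^4$, up to logarithms. At order $1/M^2$ we
may therefore expand all light fields and propagators at short distance, and
neglect the Higgs mass parameter.

We begin with the top-quark coupling, because the formula obtained for it will
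also give $I_S$. Write
$T_\mu(X+\frac z2,X-\frac z2)=\int_pe^{ip\cdot z}T_\mu(X,p)$, with
$\int_p=\int d^4p/(2\pi)^4$. If $T_\mu$ carries momentum $q$, the heavy lines
carry $p\pm q/2$. The antisymmetric part of their product is
\begin{equation}
p\cdot q\;(M_i^2-M_j^2)\,\Delta_i^2\Delta_j^2+O(q^3).
\label{anti}
\end{equation}
Suppose that $T_\mu(X,p)=-i\rho\,p_\mu/P+R_\mu(X,p)$, where $R_\mu$ is even in
$p$ and $p\cdot R=p\cdot b(X)/P$. Set $q=-i\partial$, acting on the first
factor $T_\mu$, and average over the direction of $p$. Each of the two cross
terms gives $\rho\,\partial\cdot b/4P$ after integration by parts. Using
\begin{equation}
(M_i^2-M_j^2)\int_0^\infty dP\,\Delta_i^2\Delta_j^2
=\frac{f_S(M_i^2/M_j^2)}{M_i^2M_j^2},
\label{fSint}
\end{equation}
we obtain
\begin{equation}
\Gamma=-\frac i2\,\frac{I_S}{16\pi^2}\int d^4X\;\rho\;\partial\cdot b .
\label{div}
\end{equation}

At one loop, the expansion of the two scalar fields in $T_\mu$ gives
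$\rho+\frac i2z\cdot j$, where
$j_\mu=i(\phi^\dagger D_\mu\phi-D_\mu\phi^\dagger\phi)$. The free lepton
propagator is $s^0_\mu=-ip_\mu/P$. Hence
$R_\mu=\frac i2(j_\mu-2p_\mu\,p\cdot j/P)/P$ and $b=-\frac i2j$, so that
\begin{equation}
{\cal L}=\frac{I_S}{64\pi^2}\,j^\mu\partial_\mu\rho .
\end{equation}
The substitution $\phi\to\phi\exp(iI_S\rho/64\pi^2)$ removes this operator and
gives the top mass an $H^0$-dependent phase. We find
\begin{equation}
\kappa_t=\kappa_S,\qquad\mbox{where}\qquad
\kappa_{S,V}\equiv\frac{v^2I_{S,V}}{64\pi^2}.
\label{kt}
\end{equation}

This one-loop result belongs to the matching of Ref.~\cite{ZZ}, and it allows
us to test the normalization of Eq.~\eqref{master}. The asymmetry of
Ref.~\cite{IKP} equals $2\im\kappa_t(s)/\beta_t$, up to a sign convention,
where $s=M_H^2$ and $\beta_t$ is the top velocity. Its Eq.~(16), with the
mixing matrix $C_{ij}=v^2K_{ij}/2M_iM_j$, then gives
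\[
\im\kappa_t(s)=\frac{v^2}{32\pi}\sum_{i,j}\frac{\im (K_{ij}^2)}{M_iM_j}
(M_i^2-M_j^2)\frac{\lambda^{1/2}(s,M_i^2,M_j^2)}{s^2},
\]
where $\lambda$ is the K\"all\'en function. The integral of
$\lambda^{1/2}/s^3$ from threshold is $f_S/[2(M_i^2-M_j^2)]$. The dispersion
integral $\pi^{-1}\int ds\,\im\kappa_t/s$ therefore reproduces
Eq.~\eqref{kt}.

For the gauge-boson couplings we need the short-distance form of the lepton
propagator~\cite{Schwinger}. With $z=x-y$, and $U$ the parallel transporter
along the straight line, it is
\begin{equation}
s_\mu(x,y)=U(x,y)\Big[\frac{z_\mu}{2\pi^2z^4}
+\frac{i}{8\pi^2}\frac{\Ft_{\mu\nu}z_\nu}{z^2}+\dots\Big]+w_\mu(x,y).
\label{prop}
\end{equation}
The second term has the Fourier transform $\Ft_{\mu\nu}p_\nu/P^2$ and follows
from one insertion of $i\bar\sigma\cdot{\cal A}$ in the free propagator. The
omitted local terms have no $\epsilon$ tensor, contain derivatives of $F$, or
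are of too high a dimension to contribute.

The remainder $w_\mu$ is regular at $x=y$ and has dimension three. It depends
non-locally on ${\cal A}$, but the Dirac equation fixes its divergence locally.
For constant $F$, take $D_\mu=\partial_\mu+\frac i2F_{\mu\nu}z_\nu$, which sets
$U=1$, and use $F_{\mu\nu}z_\nu\Ft_{\mu\lambda}z_\lambda=z^2F\Ft/4$. Acting on
the second term of Eq.~\eqref{prop}, $D_\mu$ gives $-F\Ft/64\pi^2$. Since
$D_\mu s_\mu=0$ for $z\ne0$, the $x$-divergence of $w_\mu$ contains
$+F\Ft/64\pi^2$. The adjoint equation gives the same value for the
$y$-divergence, so their difference has no $F\Ft$ term. For our purpose $w_\mu$
is thus a function of the midpoint $X$ alone, with
\begin{equation}
D_\mu w_\mu(X)=\frac{(F\Ft)_E}{32\pi^2}.
\label{anomaly}
\end{equation}
The Euclidean current of one doublet is $-2\tr w_\mu$. Equation~\eqref{anomaly}
is therefore the chiral anomaly~\cite{ABJ},
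$\partial_\mu(\bar L\gamma^\mu L)=\tr F\Ft/16\pi^2$.

The scalar propagator is $G=U\Delta+\dots$. Its corrections have no $\epsilon$
tensor and start at dimension two, so they cannot contribute to a parity-odd
operator of dimension six. The contribution of the bracket in Eq.~\eqref{prop}
is local and gauge invariant. By partial integration and the Bianchi identity,
every parity-odd dimension-six operator quadratic in $\phi$ reduces to one with
two undifferentiated field strengths. This contribution may therefore be
evaluated for constant, commuting $F$. The terms with $w_\mu$ must be kept
separately.

As in leptogenesis~\cite{CRV}, there are a self-energy and a vertex
contraction. In the self-energy contraction, one factor $T_\mu(x,y)$ is
replaced by $\tr[s_\mu(x,y)G(y,x)]$. For constant $F$, the local part of this
bubble depends only on $x-y$. Both heavy lines then carry the same momentum,
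the graph is symmetric in $i,j$, and it drops out. The same argument removes
the counterterm of the bubble and the term with $w_\mu$ in the other lepton
line. No other divergence affects the dimension-six terms, so we can stay in
four dimensions and need no prescription for $\gamma_5$.

What remains is the part $\Delta(z)\tr w_\mu(X)$ of the bubble. It has the form
assumed above, with $R_\mu=\tr w_\mu/P$ and $b=\tr w$. Equations~\eqref{div}
and~\eqref{anomaly} give
\begin{equation}
\Gamma_S=-\frac{i\,I_S}{4(16\pi^2)^2}\int d^4x\;\rho\,\tr(F\Ft)_E ,
\end{equation}
which is the first term of Eq.~\eqref{main}.

The vertex contraction can be made in two equivalent ways, and gives
\begin{equation}
\Gamma_V=-2i\int{\cal K}(\alpha,\beta)\;
\phi^\dagger(x_1)s_\mu(x_1,x_3)G(x_3,x_2)s_\mu(x_2,x_4)\phi(x_4).
\end{equation}
Put $z_1=x_1-x_3$, $z_2=x_3-x_2$ and $z_3=x_2-x_4$, so that $\alpha=z_1+z_2$
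and $\beta=z_2+z_3$. We treat the integral with $\Delta_i(\alpha)\Delta_j(\beta)$
in place of ${\cal K}$ and sum over $i,j$ at the end.

Here the terms with $w_\mu$ cancel. If $w_\mu$ replaces the first lepton line,
we need only one further derivative. The $x_1$ integral then sets $x_1=x_2$ and
gives $1/M_i^2$. Expanding about the midpoint of $x_2$ and $x_3$, we get
\[
-\tfrac12\beta_\nu O^+_{\nu\mu}+\tfrac12z_{3\nu}O^-_{\nu\mu},\qquad
O^\pm_{\nu\mu}=D_\nu\phi^\dagger w_\mu\phi\pm\phi^\dagger w_\mu D_\nu\phi .
\]
The convolution of $\Delta$ with $s^0_\mu$ is $\beta_\mu/8\pi^2\beta^2$. With
$O^\pm=O^\pm_{\mu\mu}$, the first line and, in the same way, the second line
contribute
\begin{equation}
\frac{1}{8M_i^2}\Big[-\frac{O^+}{8\pi^2M_j^2}+h_jO^-\Big]
\qquad\mbox{and}\qquad
\frac{1}{8M_j^2}\Big[\frac{O^+}{8\pi^2M_i^2}+h_iO^-\Big].
\end{equation}
Here $h_j=\int\Delta_j(\beta)\Delta(z_2)\,z_3\cdot s^0(z_3)$, taken with a
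common infrared cutoff. The sum is symmetric in $i,j$ and drops out.

In the local part, the three transporters and $\phi(x_4)$ combine into
\[
e^{-z_1\cdot D}e^{-z_2\cdot D}e^{-z_3\cdot D}\phi(x_1).
\]
One lepton line must supply $\Ft$, so we need the second-order term of this
product. Its symmetric part vanishes on contraction with $\Ft$. Its commutator
part is
\[
-\tfrac i2(z_1Fz_2+z_1Fz_3+z_2Fz_3)=-\tfrac i2\,\alpha F\beta ,
\]
where $aFb=a_\mu F_{\mu\nu}b_\nu$. Let the heavy lines carry momenta $p$ and
$k$, with $Q=k^2$. The Fourier transform of $\alpha_\mu\Delta_i(\alpha)$ is
$-2ip_\mu\Delta_i^2$, and the $\epsilon$ part of $s(p)\cdot s(k)$ is
$i\,(p\Ft k)(Q-P)/P^2Q^2$. The operator between $\phi^\dagger$ and $\phi$ is
therefore
\begin{equation}
2\int_p\int_k\Delta_i^2(P)\Delta_j^2(Q)\,
\frac{(P-Q)\,(pFk)(p\Ft k)}{P^2Q^2(p+k)^2}.
\label{twoloop}
\end{equation}

This integral converges. Let $\theta$ be the angle between $p$ and $k$, and
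let $\xi=\min(P,Q)/\max(P,Q)$. The average over common rotations and the
average over $\theta$ are
\[
(pFk)(p\Ft k)\to\frac{F\Ft}{12}PQ\sin^2\theta,\qquad
\Big\langle\frac{\sin^2\theta}{(p+k)^2}\Big\rangle
=\frac{3-\xi}{4\max(P,Q)}.
\]
The second follows from $\sin^2\theta=(3-U_2(\cos\theta))/4$ and the expansion
of $1/(p+k)^2$ in Chebyshev polynomials $U_m$. Thus Eq.~\eqref{twoloop} equals
$(F\Ft)_E\,f_V/[8(16\pi^2)^2M_i^2M_j^2]$, where
\begin{equation}
f_V=M_i^2M_j^2\int_0^\infty\! dP\,dQ\;\Delta_i^2(P)\Delta_j^2(Q)\,
\sgn(P-Q)\,(1-\xi)\Big(1-\frac\xi3\Big).
\label{fVint}
\end{equation}
Summing over $i,j$ gives the second term of Eq.~\eqref{main}.

To reach the closed form, note that for $P>Q$ the quantity $(1-\xi)(3-\xi)/4$
is the integral of $(P'-Q')/P'^3$ over $0<Q'<Q<P'<P$. Interchanging the
integrations yields
\[
\tfrac34f_V=M_i^2M_j^2\int_{P>Q}dP\,dQ\,\frac{P-Q}{P^3}
\big[\Delta_i(P)\Delta_j(Q)-\Delta_j(P)\Delta_i(Q)\big].
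\]
In the first term, the $Q$ integral gives $(P+M_j^2)\ln(1+P/M_j^2)-P$. The $P$
integral is done by partial fractions, using
$\int_0^\infty dx\,r\ln(1+x)/[x(x+r)]=\Lambda(r)$. With a cutoff $P>\delta$ and
$r=M_i^2/M_j^2$, the first term is
\[
\frac34+\frac12\ln\frac{M_j^2}{\delta}+\frac{\ln r-1}{r}
-\frac{r-1}{r^2}\Lambda(r).
\]
Subtracting the term with $i\leftrightarrow j$ gives Eq.~\eqref{fV} and
completes the derivation.

The two contractions check each other. For $M_i\gg M_j$ the line $N_i$ shrinks
to a point, and for an abelian gauge group they then coincide. The
short-distance parts of the shrunken subgraphs only add local $N_jL\phi$
vertices, whose one-loop graph has no $F\Ft$ term. Hence one must have
$f_V(\infty)=f_S(\infty)$. Both limits are indeed $1$, although $f_S$ came from
the anomaly and $f_V$ from the integral~\eqref{twoloop}.

Setting $\phi=(v+H^0,0)^T/\sqrt2$ in Eq.~\eqref{main}, we find the couplings of
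Eq.~\eqref{def}:
\begin{equation}
\begin{aligned}
c_{WW}&=\kappa_V+2\kappa_S,&\qquad
c_{ZZ}&=\kappa_V+(1+\cos^22\theta_W)\,\kappa_S,\\
c_{Z\gamma}&=\kappa_S\cos2\theta_W,&\qquad
c_{\gamma\gamma}&=\kappa_S .
\end{aligned}
\label{c}
\end{equation}
In particular, $c_{\gamma\gamma}=\kappa_t$ for all masses and Yukawa couplings.
If the other fermion masses are neglected, the only further contribution to the
decay amplitudes at this order comes from quark triangles with the top
coupling~\eqref{kt}. These are known from pseudoscalar Higgs
decays~\cite{GHK}. For two photons the total is
\begin{equation}
c_{\gamma\gamma}^{\rm tot}
=\kappa_S\Big[1+\frac43\,\frac{\arcsin^2\sqrt\tau}{\tau}\Big]
\simeq2.40\,\kappa_S,\qquad \tau=\frac{M_H^2}{4m_t^2}.
\label{gg}
\end{equation}
The relative sign follows by rotating the phase out of the top mass and using
the anomaly. The first term is new, and it raises the amplitude by about $70\%$
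over what one-loop matching and the top triangle would give.

We next compare Eq.~\eqref{c} with the one-loop graphs of Ref.~\cite{IKP}. From
here on, the light neutrinos and charged leptons are taken to be massless.
Define the $3\times3$ matrices $(a_i)_{ll'}=Y_{li}Y_{l'i}/M_i$. The
light-neutrino mass matrix is $-\frac12v^2\sum_ia_i$, so that
\begin{equation}
\sum_ia_i=0.
\label{closed}
\end{equation}
Then ${\cal K}$ has zero integral in each argument separately, and the
expansion in external momenta remains valid at order $1/M^4$. Graphs with six
or more neutrino Yukawa vertices start at order $1/M^6$. There is no one-loop
graph with a photon.

We use Eq.~\eqref{master} in the unitary gauge, with two insertions of
${\cal A}$ of amplitudes $e_1,e_2$ and momenta $k_1,k_2$. Three scalars are
replaced by $v/\sqrt2$ and one by $H^0/\sqrt2$. Write $\epsilon(a,b,c,d)$ for
the contraction of four vectors with the $\epsilon$ tensor, and put
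$E=\epsilon(k_1,e_1,k_2,e_2)$.

Suppose first that both insertions lie on one lepton line, which then carries
the momenta $p+k_1$, $p$ and $p-k_2$. By antisymmetry in $i,j$, the Higgs boson
must be attached to the other line. Its two positions give the $\epsilon$ term
$\epsilon(k_1-k_2,e_1,p,e_2)/P^3$. We multiply by the factor
$p\cdot(k_1+k_2)$ of Eq.~\eqref{anti}, average over angles, and double for the
choice of line. The result is $E/P^2$.

For $W^+W^-$ this is the only graph. Since
$E\to-\frac14g^2(W^+\widetilde W^-)_E$, it gives
\begin{equation}
c_{WW}^{(1)}=-\frac{v^4}{8}\sum_{i,j}\im(K_{ij}^2)M_iM_j(M_i^2-M_j^2)
\int_0^\infty\frac{dP}{P}\,\Delta_i^2\Delta_j^2+O(M^{-6}).
\label{WW1}
\end{equation}
The sum is taken under the integral, which converges at $P=0$ by
Eq.~\eqref{closed}.

For $ZZ$ there is also a graph with one insertion on each line. To first order
in $k_1$, the first line is
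\[
-\frac{i}{P^2}\big[2p_\mu\,p\cdot e_1-Pe_{1\mu}
+\epsilon_{\nu\rho\lambda\mu}k_{1\nu}e_{1\rho}p_\lambda\big],
\]
and the second follows by $p\to-p$ and $1\to2$. Their product has the
$\epsilon$ term $\epsilon(k_1+k_2,e_1,p,e_2)/P^3$. In Eq.~\eqref{anti},
$q=-k_2$ if $H^0$ is attached at $x_1$ or $x_3$, and $q=k_1$ if it is attached
at $x_2$ or $x_4$. The four positions give $2p\cdot(k_1-k_2)$, and the angular
average is $-E/P^2$. The two graphs cancel, and so
\begin{equation}
c_{ZZ}^{(1)}=O(M^{-6}).
\end{equation}
At fixed Yukawa couplings and large $M$, the two-loop terms are therefore the
leading ones in all four channels.

We now ask how large they can be. Let $\Omega=\sum_iK_{ii}/M_i$. We show that,
for any $n\ge2$ and any masses and couplings obeying Eq.~\eqref{closed},
\begin{equation}
|I_S|,\ |I_V|\ \le\ \frac{\Omega^2}{n}\cot\frac\pi n\ <\ \frac{\Omega^2}{\pi},
\label{bound}
\end{equation}
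and that the constant $\cot(\pi/n)/n$ cannot be lowered.

With the scalar product $\langle a,b\rangle=\tr a^\dagger b$, one has
$\langle a_i,a_j\rangle=K_{ij}^2/M_iM_j$ and $\Omega=\sum_i\|a_i\|$. The $a_i$
are thus the sides of a closed polygon of perimeter $\Omega$. Let $P_i$ be
independent random variables with densities $M_i^2\Delta_i^2(P)$. The
probability that $P_i>P$ is $M_i^2\Delta_i(P)$, so Eq.~\eqref{fSint} says that
$f_S$ is the mean of $\sgn(P_i-P_j)$.

Let $\zeta_i$ be further independent variables with density $2(1-\zeta)$ on
$[0,1]$. The probability that $\zeta_i<\xi\zeta_j$ is $2\xi/3-\xi^2/6$. One
minus twice this probability is $(1-\xi)(1-\xi/3)$. Hence Eq.~\eqref{fVint}
says that $f_V$ is the mean of $\sgn(\zeta_iP_i-\zeta_jP_j)$. Both $I_S$ and
$I_V$ are therefore averages, over orderings of the sides, of
\[
J=2\sum_{i>j}\im\langle a_i,a_j\rangle=2\sum_k\im\langle u_k,u_{k-1}\rangle ,
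\]
where $u_k=a_1+\dots+a_k$ are the vertices.

For a polygon in the complex plane, $|J|$ is four times the signed area in
absolute value, and the required bound is the classical isoperimetric
inequality for polygons. The usual variational argument extends to a complex
vector space. Reversing the order changes the sign of $J$, and $J=0$ for $n=2$.
For $n\ge3$, $J$ has a positive maximum on the compact set $\Omega=1$. At this
maximum, delete the sides of zero length, leaving $m\le n$ sides
$a_k=l_k\hat a_k$ with $\|\hat a_k\|=1$. Stationarity of $J/\Omega^2$ under a
change of $u_k$ gives $i(a_k+a_{k+1})=J(\hat a_k-\hat a_{k+1})$, that is,
\[
(J+il_{k+1})\,\hat a_{k+1}=(J-il_k)\,\hat a_k .
\]
Taking norms shows that all $l_k$ equal $1/m$. Then
$\hat a_{k+1}=e^{-i\omega}\hat a_k$, with $\cot(\omega/2)=mJ$ and
$0<\omega<\pi$. After $m$ steps the direction must repeat, so
$\omega\ge2\pi/m$. Thus $J\le\cot(\pi/m)/m\le\cot(\pi/n)/n$, which proves
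Eq.~\eqref{bound}.

To see that the bound is optimal, couple the heavy neutrinos to one lepton
flavour, with
\begin{equation}
Y_k^2=\frac{\Omega}{n}M_k\,e^{2\pi ik/n}.
\label{polygon}
\end{equation}
As all ratios $M_{k+1}/M_k$ grow, $f_S$ and $f_V$ tend to $\sgn(i-j)$. Both
invariants then approach the bound.

For a numerical example, take Eq.~\eqref{polygon} with $n=3$ and masses $M$,
$2M$ and $4M$. Then $I_{S,V}=-(\sqrt3/9)\,\Omega^2[2f_{S,V}(4)-f_{S,V}(16)]$,
and the bracket is $0.130$ for $I_S$ and $0.083$ for $I_V$. The sum in
Eq.~\eqref{WW1} is $-(\sqrt3/9)\,\Omega^2\times0.053/M^2$. The ratio of the
one-loop to the two-loop $W^+W^-$ coupling is
\[
c_{WW}^{(1)}/c_{WW}\simeq-(0.86~\mbox{TeV}/M)^2,
\]
so in this example the two-loop term takes over already below 1~TeV.

The absolute size is limited by the total light--heavy mixing,
$\Theta^2=\frac12v^2\sum_iK_{ii}/M_i^2$. The Cauchy--Schwarz inequality gives
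$\Omega^2\le2\Theta^2\tr K/v^2$, and hence
\begin{equation}
|\kappa_S|,\ |\kappa_V|\ <\ \frac{\Theta^2\,\tr K}{32\pi^3}.
\end{equation}
Even for $\Theta^2=10^{-2}$ and $\tr K=4\pi$, this is only $1.3\times10^{-4}$,
however many heavy neutrinos there are. If lepton number is conserved, the
$a_i$ cancel within each degenerate pair and $I_S=I_V=0$. Otherwise,
Eq.~\eqref{closed} is a cancellation that no symmetry
protects~\cite{cancel}. It must be readjusted at one loop, which affects our
formulae only at higher order. We have not resummed the higher-order logarithms
that arise for widely separated masses.

In conclusion, the $CP$-odd couplings of the Higgs boson to electroweak gauge
bosons first appear at order $1/M^2$ through two-loop graphs, and are given by
Eqs.~\eqref{main}--\eqref{warsaw}. For heavy enough neutrinos they exceed the
one-loop effects in $H^0\to W^+W^-$ and $ZZ$, and they extend these effects to
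$H^0\to Z\gamma$ and $\gamma\gamma$. With massless light neutrinos, they need
at least three heavy states and obey the optimal bound~\eqref{bound}. The
resulting couplings are far too small to give effects of the size once
estimated for a heavy Higgs boson. Equation~\eqref{warsaw} also supplies
initial conditions for the three-loop electric dipole moment of the electron,
including the case in which the heavy neutrinos do not couple to it directly.
We have not calculated that moment here.

\newpage
\bigskip
\centerline{\bf\Large Table Caption}
\medskip
\noindent Tab.~1: Values of the loop functions in Eqs.~\eqref{fS}
and~\eqref{fV}.

\bigskip
\centerline{\bf\Large Table 1}
\begin{center}
\begin{tabular}{|c||c|c|c|c|c|}
\hline
$M_i/M_j$ & 1 & 2 & 4 & 10 & $\infty$\\
\hline\hline
$f_S$ & 0 & 0.434 & 0.739 & 0.926 & 1\\
$f_V$ & 0 & 0.372 & 0.661 & 0.878 & 1\\
\hline
\end{tabular}
\end{center}

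\end{document}
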